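# A sharp one-third threshold for constructing a specification from its singletons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and Maillard constructed a specification from single-site densities, assuming that some spin value stays allowed under all changes of the configuration in a finite volume. We show that it is enough for each single-site kernel to forbid less than one third of the spin values, as measured by an arbitrary auxiliary probability. Under this hypothesis we give necessary and sufficient conditions for a specification to exist, on any standard Borel spin space and with no reference measure. The constant 1/3 is optimal. We also answer the question of Fernández and Maillard whether consistency with the singletons implies consistency with the specification. For that implication the optimal constant is 1/2.

## 1. Setting and previous results

Let $I$ be a countable set of sites, such as $\mathbb Z^d$, let $E$ be a measurable space, and let $\Omega=E^I$. Volumes $\Lambda,\Delta\subset I$ are finite. A *$\Lambda$-fibre* is the set of configurations with prescribed values outside $\Lambda$. We identify it with $E^\Lambda$. We write $x^{j,a}$ for $x$ with the spin at $j$ replaced by $a$.

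A *$\Lambda$-kernel* is a probability kernel that keeps the spins outside $\Lambda$ and resamples those in $\Lambda$, with a law depending measurably on the spins outside. A *specification* is a family of $\Lambda$-kernels $\gamma_\Lambda$ with $\gamma_\Delta\gamma_\Lambda=\gamma_\Delta$ for $\Lambda\subset\Delta$.

We are given $\{j\}$-kernels $\gamma_j$, called *singletons*. We write $g_j(x,\cdot)$ for the law of the new spin under $\gamma_j$. The problem, which goes back to Dobrushin [7], is to decide when the singletons extend to a specification.

Georgii [11, Theorem 1.33] reconstructs a given positive specification from its singletons. Dachian and Nahapetian [2, 3] solved the construction problem for finite $E$ under *very weak positivity*: for each $\Lambda$-fibre $F$ and $j\in\Lambda$, some value $a$ satisfies $g_j(x,\{a\})>0$ for all $x\in F$.

Fernández and Maillard [10] extended this to general $E$. Fix $\sigma$-finite measures $\lambda^i$ on $E$, and let $\lambda_\Lambda$ denote integration of the spins in $\Lambda$ against $\lambda^\Lambda=\bigotimes_{i\in\Lambda}\lambda^i$. They take $\gamma_if=\lambda_i(\rho_if)$, where $\rho_i:\Omega\to[0,\infty)$ is measurable and $\lambda_i\rho_i=1$. Their hypotheses are as follows.

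- **(H1)** For each $\Lambda$-fibre $F$ and $j\in\Lambda$ there is a *good value* $a_j$. This means that $\rho_j(x^{j,a_j})>0$ for all $x\in F$ and that, for each $i\ne j$, the function $\lambda_i(\rho_i/\rho_j)(x^{j,a_j})$ is bounded away from $0$ and $\infty$ on $F$.
- **(H2)** On each $\{i,j\}$-fibre, $w_{ij}=w_{ji}$ for all choices of good values, where
$$w_{ij}(x)=\rho_i(x)\,\frac{(\rho_j/\rho_i)(x^{i,a_i})}{\lambda_j(\rho_j/\rho_i)(x^{i,a_i})}.$$

Under (H1) and (H2), Theorem 4.1 of [10] gives an extension with densities $\rho_\Lambda$, together with three further conclusions.

1. The extension is unique under the condition **(G)** that the good values always form a set of positive $\lambda^j$-measure.
2. The $\rho_\Lambda$ are sequentially continuous under the following assumptions. The $\rho_i$ are sequentially continuous. For each $\Lambda\ni j$, one value $a_j$ is good on all $\Lambda$-fibres. For each $i\in\Lambda\setminus\{j\}$, the function $(\rho_i/\rho_j)(x^{j,a_j})$ is dominated by a $\lambda^i$-integrable function of $x_i$.
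3. A probability $\mu$ with $\mu\gamma_i=\mu$ for all $i$ satisfies $\mu\gamma_\Lambda=\mu$ for all $\Lambda$, provided $\mu$ lies in a class $\mathcal N$ defined by a support condition.

Whether the last statement holds for all $\mu$ is left open in [10]. For finite $E$ under very weak positivity it is stated in [4, §2.1].

To my knowledge these are the best construction theorems based on two-site conditions; see the account in [5]. The appendix of [9] treats densities that are strictly positive on a subset of $\Omega$, under a different integrated identity. For finite alphabets with arbitrary zeros, compatibility within one finite volume is characterized by cycle conditions, which may involve all the sites [13]. Emerson [8] shows that compatibility with zeros is PSPACE-complete for succinctly encoded conditionals.

## 2. New results

We replace (H1) by the following condition.

- **(N$_\theta$)** For each $\Lambda$-fibre $F$ and $j\in\Lambda$ there is a probability $\nu_{F,j}$ on $E$ such that, for all $x\in F$ and all measurable $D$,
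$$g_j(x,D)=0\quad\Longrightarrow\quad \nu_{F,j}(D)<\theta .$$

Very weak positivity, or (H1) with (G), implies (N$_\theta$) for *every* $\theta>0$. Indeed, take $\nu_{F,j}\ll\lambda^j$ carried by the good values.

For each $\Lambda$ fix an enumeration $i_1,\dots,i_n$ and put $P_\Lambda=\gamma_{i_1}\cdots\gamma_{i_n}$.

**Theorem 1 (construction).** *Let $E$ be standard Borel and assume (N$_{1/3}$). The singletons extend to a specification if and only if both of the following hold.*

- **(C)** *Each $\{i,j\}$-fibre carries a probability invariant under both $\gamma_i$ and $\gamma_j$.*
- **(T)** *Each $\Lambda$-fibre carries a $P_\Lambda$-invariant probability.*

*The extension is unique. Condition (T) is automatic if $E$ is finite. It is also automatic if $E$ is compact metric and each $\gamma_i$ preserves $C(\Omega)$, and then each $\gamma_\Lambda$ preserves $C(\Omega)$.*

Condition (T) serves only to exclude escape of mass. With $q$ spin values, Theorem 1 says that two-site compatibility suffices as soon as every $g_j(x,\cdot)$ forbids fewer than $q/3$ values. This covers singletons that forbid the colours of the nearest neighbours in $\mathbb Z^d$, for $q>6d$, with arbitrary positive weights on the other colours. These have no good values on large fibres. The theorem also allows continuous spins with atoms at the neighbours' values, for which there is no dominating $\sigma$-finite measure.

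The next theorem uses a weaker hypothesis.

- **(O)** If $x$ and $y$ differ at finitely many sites, then for each $j$ the measures $g_j(x,\cdot)$ and $g_j(y,\cdot)$ are not mutually singular.

Condition (N$_{1/2}$) implies (O), since $D$ and $D^c$ cannot both have measure less than $1/2$.

**Theorem 2 (consistent measures).** *Let $E$ be any measurable space and assume (O). At most one specification extends the singletons. If it exists, every probability $\mu$ with $\mu\gamma_i=\mu$ for all $i$ satisfies $\mu\gamma_\Lambda=\mu$ for all $\Lambda$.*

So the question of [10] has a positive answer under their uniqueness hypothesis (G).

The existence and continuity statements of [10] allow good values that are $\lambda^j$-null. To improve these as well, we prove a pointwise version of Theorem 1 in their setting. Call $w:F\to[0,\infty)$, on a $\Lambda$-fibre $F$, *balanced* if
$$w(x)\rho_i(x^{i,a})=w(x^{i,a})\rho_i(x)\qquad(x\in F,\ i\in\Lambda,\ a\in E).$$
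A *density on $F$* is a measurable balanced function with $\lambda^\Lambda$-integral 1. Consider the following conditions.

- **(D1)** For each $\Lambda$-fibre $F$ and $j\in\Lambda$, some probability $\nu_{F,j}$ satisfies $\nu_{F,j}\{a:\rho_j(x^{j,a})=0\}<1/3$ for all $x\in F$.
- **(D2)** Each $\{i,j\}$-fibre carries a density $\rho_{ij}$.
- **(D3)** For each $\Lambda$-fibre $F$ with $|\Lambda|\ge3$, there are distinct $i,j\in\Lambda$, a probability $\tau$ and $\delta>0$ with
$$\int\min\{1,(\lambda_i\rho_{ij})(x^{j,b})\}\,\tau(db)\ge\delta\qquad(x\in F).$$
- **(M)** Either $E$ is standard Borel, or $\nu_{F,j}\ll\kappa_{F,j}$ for probabilities $\kappa_{F,j}$ that depend measurably on the boundary condition of $F$.

**Theorem 3 (densities).** *Under (D1)–(D3) and (M), every fibre carries exactly one density. The resulting functions $\rho_\Lambda$ are measurable on $\Omega$, and $\gamma_\Lambda f=\lambda_\Lambda(\rho_\Lambda f)$ defines a specification.*

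*Suppose also that $E$ is a topological space, that all $\rho_i$ and $\rho_{ij}$ are sequentially continuous, and that $i,j,\tau,\delta$ in (D3) depend only on $\Lambda$. Then all $\rho_\Lambda$ are sequentially continuous.*

Section 6.4 checks that the hypotheses of [10] imply these, with point masses for $\nu_{F,j}$ and $\tau$. Condition (M) is used only for measurability in the boundary condition. In the setting of [10] it holds if $E$ is standard Borel, if (G) holds, or if good values can be selected measurably.

**Theorem 4 (sharpness).** *Let $I=\mathbb Z^d$.*

*(a) For every $n\ge3$ there are singletons on three letters, each forbidding at most one letter, that extend consistently to all volumes of size less than $n$ but not to a specification. So no $\theta>1/3$ works in Theorem 1, even if (C) is strengthened to volumes of any fixed size.*

*(b) Theorem 2 fails if (O) is replaced by (N$_\theta$) with any $\theta>1/2$. Without (G), the question of [10] has a negative answer.*

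*(c) Condition (T) cannot be omitted from Theorem 1.*

## 3. Proof of Theorem 2

We adapt the classical argument that overlapping transition probabilities force uniqueness of a stationary law.

**Lemma 5.** *Assume (O) and write $P=P_\Lambda$.*

*(a) There is no event $G$ with $P(x,G)=1$ and $P(y,G)=0$ for two points $x,y$ of the same $\Lambda$-fibre.*

*(b) If a $\Lambda$-fibre carries a $P$-invariant probability $\mu$, then every $\sigma$-finite $P$-invariant measure $\pi$ on it is a finite multiple of $\mu$.*

*(c) If $\gamma$ is a $\Lambda$-kernel with $\gamma P=\gamma$, then every probability $\mu$ on $\Omega$ with $\mu P=\mu$ satisfies $\mu\gamma=\mu$.*

*Proof.* (a) Suppose such $G,x,y$ exist. Put $j=i_1$ and $f=\gamma_{i_2}\cdots\gamma_{i_n}1_G$. The set $\{a:f(x^{j,a})=1\}$ has full $g_j(x,\cdot)$-measure, and $\{a:f(y^{j,a})=0\}$ has full $g_j(y,\cdot)$-measure. By (O) they share a point $a$. Replace $x,y$ by $x^{j,a},y^{j,a}$ and repeat with $i_2,\dots,i_n$. We end with one configuration at which $1_G$ equals both $1$ and $0$.

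For (b) and (c) we use the following observation. Let two $\sigma$-finite measures be $P$-invariant, with one of them finite. Their minimum $\eta$ satisfies $\eta P\le\eta$, so $\eta P=\eta$ by comparing total masses. Subtracting $\eta$ leaves mutually singular invariant measures $\alpha,\beta$. Choose $G$ with $\alpha(G^c)=\beta(G)=0$. Invariance gives
$$P1_G=1\quad\alpha\text{-a.e.},\qquad P1_G=0\quad\beta\text{-a.e.}\tag{1}$$

(b) Apply this to $\pi$ and $t\mu$, for $t\geq 0$. By (a) and (1), one of $\alpha,\beta$ vanishes. So $\pi\ge t\mu$ or $\pi\le t\mu$. Since $\pi$ is $\sigma$-finite, $t_0=\sup\{t:\pi\ge t\mu\}$ is finite. Hence $\pi=t_0\mu$.

(c) Apply the observation to $\mu$ and $\mu\gamma$. These agree on events determined by the spins outside $\Lambda$, and hence so do $\alpha$ and $\beta$. Put $A=\{P1_G=0\}$ and $B=\{\gamma1_A>0\}$. The event $B$ is determined by the spins outside $\Lambda$, so
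$$\alpha(B^c)=\beta(B^c)=\beta(A\cap B^c)\le\mu\gamma(A\cap B^c)=\mu(1_{B^c}\,\gamma1_A)=0.$$
If $\alpha\ne0$, some $x\in B$ has $P(x,G)=1$. Since $x\in B$, its fibre meets $A$, which contradicts (a). Thus $\alpha=\beta=0$. ∎

Part (c) with $\gamma=\gamma_\Lambda$ gives the last assertion of Theorem 2. If $\tilde\gamma$ is another extension, apply (c) to $\mu=\tilde\gamma_\Lambda(x,\cdot)$. This gives $\tilde\gamma_\Lambda=\tilde\gamma_\Lambda\gamma_\Lambda=\gamma_\Lambda$, which proves Theorem 2. ∎

## 4. The three-site lemma

Both construction theorems rest on the next lemma.

Let $V$ be the disjoint union of three probability spaces $(V_k,\nu_k)$. Points of $V_k$ are *vertices of type $k$*, and subsets of $V_k$ are measured by $\nu_k$. Let $p(u,v)$ and $r(u,v;z)=r(v,u;z)$ be measurable $[0,\infty)$-valued functions of vertices of distinct types. Write $u\to v$ if $p(u,v)>0$, and put $L(u,v)=\{z:r(u,v;z)>0\}$.

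**Lemma 6.** *Assume that:*

*(i) $p(u,v)\,r(u,v;z)=p(u,z)\,r(u,z;v)$ for all $u,v,z$ of distinct types;*

*(ii) for every $u$ there is $v$ with $u\to v$;*

*(iii) if $u\to v$, then $L(u,v)$ has measure greater than $2/3$.*

*Then there is a measurable $m:V\to[0,\infty)$, positive on a set of measure greater than $2/3$ in each $V_k$, such that*
$$m(u)p(u,v)=m(v)p(v,u)\quad\text{for all $u,v$ of distinct types.}\tag{2}$$

*Proof.* By (i),
$$u\to v\text{ and }z\in L(u,v)\quad\text{imply}\quad u\to z\text{ and }v\in L(u,z).\tag{3}$$
By (ii), (iii) and two applications of (3), the out-neighbours of any vertex have measure greater than $2/3$ in each of the other two types.

Write $u\leftrightarrow v$ if $u\to v$ and $v\to u$. Suppose $u\leftrightarrow v$ and $z\in L(u,v)$. By (3), $u\to z$, $v\to z$, and all three values of $r$ on this triple are positive. Multiply the three instances of (i) and cancel these values. This gives
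$$p(u,v)p(v,z)p(z,u)=p(v,u)p(z,v)p(u,z).\tag{4}$$
In particular,
$$\text{if }u\leftrightarrow v\text{ and }z\in L(u,v),\text{ then }z\to u\text{ if and only if }z\to v.\tag{5}$$

**Step 1: a closed set on which all arrows are reversible.** Write $u\succ v$ if $u\to v$ but $v\not\to u$. Call $u$ *unstable* if $u\succ v$ for some $v$, and *stable* otherwise.

Suppose $u\succ v$. The vertices $z\in L(u,v)$ with $v\to z$ form a set of measure greater than $1/3$. Each of them satisfies $u\succ z$. Otherwise (3) would give $u\leftrightarrow z$ and $v\in L(u,z)$, and then (5) and $v\to z$ would give $v\to u$. Repeating the argument with such a $z$ in place of $v$, we obtain:

(∗) If $u$ is unstable, then $\{z:u\succ z\}$ has measure greater than $1/3$ in each of the other two types.

On the other hand, for each $v\in V_2$ the set $\{u\in V_1:u\succ v\}$ has measure less than $1/3$, because it contains no out-neighbour of $v$. By Fubini's theorem, some $o\in V_1$ is stable. By (∗) and Fubini's theorem, the set $W$ of stable vertices is measurable.

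Let $u\in W$ and $u\to v$, so that $u\leftrightarrow v$. If $v$ were unstable, (∗) and (iii) would give $z\in L(u,v)$ with $v\succ z$. But $u\to z$ by (3), so $z\to u$ by stability, and then $z\to v$ by (5). This is a contradiction.

Thus $W$ contains all out-neighbours of its vertices, and $\to$ defines an undirected graph on $W$. In particular, $W$ has measure greater than $2/3$ in each type.

**Step 2: shortening walks.** On the edges of this graph put
$$\phi(u,v)=\log p(u,v)-\log p(v,u).$$
The *value* of a walk is the sum of $\phi$ along it. Two walks are *equivalent* if they have the same endpoints and the same value. By (4),
$$\phi(u,v)=\phi(u,z)+\phi(z,v)\qquad(z\in L(u,v)).\tag{6}$$
We use three moves.

(A) Let $v_0\dots v_\ell$ be a walk using only two types, with $1\le\ell\le3$. The set $\bigcap_tL(v_{t-1},v_t)$ has measure greater than $1-\ell/3$, so it is nonempty. For each $z$ in it, (6) telescopes and shows that the walk is equivalent to $v_0zv_\ell$.

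(B) Let $uvu'$ be a walk with $u,u'$ of the same type. In *each* of the other two types, the vertices $v'$ for which $uv'u'$ is an equivalent walk have measure greater than $1/3$. This follows by applying (A) with $\ell=2$, once or twice.

(C) A walk $v_0\dots v_6$ alternating between types 1 and 2, with $v_0\in V_1$, is equivalent to such a walk of length 4. Indeed, (A) turns it into $v_0zv_3z'v_6$ with $z,z'\in V_3$. By (B), replace $v_3$ by a vertex of type 1. By (B) again, replace $z$ and $z'$ by vertices of type 2.

**Step 3: closed walks have value zero.** The values of closed walks at $o$ that use only types 1 and 2 form a subgroup $H$ of $\mathbb R$. Let $h\in H$. By (C), and by inserting back-and-forth steps if necessary, $h$ is the value of a walk $o\,b\,a\,b'\,o$.

By (B), we may replace $a$ by any vertex in a subset of $V_1$ of measure greater than $1/3$. For each such choice, we may replace $b$ and $b'$ independently by any vertices in subsets of $V_2$ of measure greater than $1/3$. Hence the measurable set
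$$\{(b,a,b')\in V_2\times V_1\times V_2:\ o\,b\,a\,b'\,o\text{ is a walk of value }h\}$$
has product measure at least $1/27$. These sets are disjoint for different $h$. So $H$ is a finite subgroup of $\mathbb R$, and therefore $H=\{0\}$.

**Step 4: the potential.** Any two vertices of $W$ have a common neighbour in every type different from theirs. So the graph on $W\cap(V_1\cup V_2)$ is connected. By Step 3, there is a function $\psi$ on it with $\psi(o)=0$ and $\phi(u,v)=\psi(v)-\psi(u)$ on its edges.

Let $c\in W\cap V_3$. For a neighbour $u$ of $c$ put $f(u)=\psi(u)+\phi(u,c)$. By (6), $f(z)=f(u)$ for all $z\in L(u,c)$. If $u,u'$ are neighbours of $c$ of the same type, then $L(u,c)$ and $L(u',c)$ intersect, so $f(u)=f(u')$. As $L(u,c)$ consists of neighbours of the other type, $f$ is constant. Let $\psi(c)$ be this constant.

Now $\phi(u,v)=\psi(v)-\psi(u)$ on all edges. The function $\psi$ is measurable, because $\psi(v)$ is the average of $\phi(o,z)+\phi(z,v)$ over the common neighbours $z$ of $o$ and $v$, and these form a set of positive measure.

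Put $m=e^\psi$ on $W$ and $m=0$ elsewhere. Then (2) holds on the edges of $W$. For every other pair both sides vanish, by Step 1. ∎

## 5. Proof of Theorem 1

If an extension exists, the measures $\gamma_\Lambda(x,\cdot)$ witness (C) and (T). Uniqueness follows from Theorem 2.

Now assume (C) and (T). We prove the following statement by induction on $|\Lambda|$.

(†) Each $\Lambda$-fibre carries a probability invariant under every $\gamma_i$, $i\in\Lambda$.

First we show that (†) gives consistent kernels. The probability in (†) is unique by Lemma 5(b). Invariance can be tested on a countable generating algebra. So the map from boundary conditions to these probabilities has a Borel graph. A map between standard Borel spaces with analytic graph is Borel [12, 14.12]. Thus (†) defines a $\Lambda$-kernel $\gamma_\Lambda$. If (†) holds for $\Lambda$ and for $\Delta\supset\Lambda$, then Lemma 5(c) gives $\gamma_\Delta\gamma_\Lambda=\gamma_\Delta$.

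Statement (†) is trivial for one site, and for two sites it is (C). Let $|\Lambda|\ge3$, fix a $\Lambda$-fibre $F$, and name three of its sites $1,2,3$. Below, $\{k,l,h\}=\{1,2,3\}$.

**Step 1: projecting onto three sites.** Let $V_k$ be a copy of $E$ with the measure $\nu_k=\nu_{F,k}$. For $u\in V_k$ and $v\in V_l$, the induction hypothesis provides two probabilities on $F$:

- $\Gamma_u$, given by $\gamma_{\Lambda\setminus\{k\}}$ with $x_k=u$;
- $\Gamma_{uv}$, given by $\gamma_{\Lambda\setminus\{k,l\}}$ with $x_k=u$ and $x_l=v$.

Let $Q_l(u,\cdot)$ be the law of $x_l$ under $\Gamma_u$, and let $R(u,v;\cdot)$ be the law of $x_h$ under $\Gamma_{uv}$. Consistency gives
$$\Gamma_u=\int Q_l(u,dv)\,\Gamma_{uv}.\tag{7}$$
Computing the law of $(x_l,x_h)$ under $\Gamma_u$ in two ways, we get
$$Q_l(u,dv)R(u,v;dz)=Q_h(u,dz)R(u,z;dv).\tag{8}$$
Both $Q_h(u,\cdot)$ and $R(u,v;\cdot)$ are mixtures of the measures $g_h(x,\cdot)$, $x\in F$. By (N$_{1/3}$),
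$$\text{every null set of }Q_h(u,\cdot)\text{ or of }R(u,v;\cdot)\text{ has }\nu_h\text{-measure less than }1/3.\tag{9}$$

**Step 2: absolutely continuous parts.** Let $Q$ be the Markov kernel on $V$ with $Q(u,\cdot)=\frac12(Q_l(u,\cdot)+Q_h(u,\cdot))$ for $u\in V_k$. Put
$$\kappa=\sum_{t\ge0}2^{-t}(\nu_1+\nu_2+\nu_3)Q^t.$$
This measure is finite, $\nu_k\ll\kappa$, and $\kappa Q\le2\kappa$.

We use the measurable Lebesgue decomposition, a consequence of Doob's theorem on jointly measurable densities [6, V.58]. For a probability kernel $K$ into $V$, it gives a jointly measurable finite function $f$ and a jointly measurable set $Z$, with $\kappa$-null sections $Z_s$, such that $K(s,dt)=f(s,t)\kappa(dt)$ off $Z_s$.

Let $p(u,v)$ and $r(u,v;z)=r(v,u;z)$ be these functions for $Q_l$ and $R$. By (9), the sets $\{v\in V_l:p(u,v)>0\}$ and $\{z\in V_h:r(u,v;z)>0\}$ have measure greater than $2/3$ for $\nu_l$ and $\nu_h$ respectively. Taking absolutely continuous parts in (8) shows that hypothesis (i) of Lemma 6 holds for $\kappa^{\otimes3}$-almost every triple.

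We remove the exceptions as follows.

- A triple is *bad* if (i) fails for some ordering of it.
- A pair is *bad* if the vertices completing it to a bad triple have positive $\kappa$-measure.
- A vertex is *bad* if the vertices completing it to a bad pair have positive $\kappa$-measure.

By Fubini's theorem all three bad sets are measurable and null. Delete the bad vertices, and set $p=0$ on bad pairs. On every triple that is bad or contains a bad pair, set all values of $r$ to zero.

Now (i) holds everywhere. Each remaining vertex has lost only a null set of out-neighbours, so (ii) holds. If $u\to v$ still holds, then neither the pair nor its vertices are bad. Hence $L(u,v)$ has lost only a null set, and (iii) holds.

Apply Lemma 6 and extend $m$ by zero. With the original $p$, identity (2) then holds $\kappa\otimes\kappa$-almost everywhere.

**Step 3: singular parts.** Define
$$\pi_k=\int_{V_k}m(u)\,\Gamma_u\,\kappa(du).$$
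This is a nonzero $\sigma$-finite measure on $F$, invariant under $\gamma_i$ for $i\in\Lambda\setminus\{k\}$. We show that $\pi_1=\pi_2$.

The marginal of $\pi_k$ on the sites $k,l$ is $M_{kl}=m(u)\kappa(du)Q_l(u,dv)$. By (7), $\pi_k=\int\Gamma_{uv}\,dM_{kl}$. Regard $M_{kl}$ and $M_{lk}$ as measures on the same space. By (2) they agree on the subsets of a $\kappa\otimes\kappa$-conull set $G_{kl}$. So $\pi_k$ and $\pi_l$ have the same restriction to $\{(x_k,x_l)\in G_{kl}\}$.

Consequently $\pi_1$, $\pi_3$ and $\pi_2$ all have the same restriction to
$$J=\{x:(x_1,x_3)\in G_{13},\ (x_2,x_3)\in G_{23}\}.$$
Taking marginals on the sites $1,2$ gives
$$s\,M_{12}=s\,M_{21},\qquad\text{where } s(u,v)=\Gamma_{uv}(J).$$

For $\kappa$-almost every $u\in V_1$, the section of $G_{13}$ at $u$ is conull. The same holds for $G_{23}$ and $\kappa$-almost every $v\in V_2$. For *every* pair of such $u$ and $v$, (9) gives $s(u,v)>0$.

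Since $\kappa Q\le2\kappa$, both one-site marginals of $M_{12}$ and of $M_{21}$ vanish on $\kappa$-null sets. So $s>0$ almost everywhere for both measures. Dividing by $s$ gives $M_{12}=M_{21}$, and hence $\pi_1=\pi_2$.

Thus $\pi_1$ is invariant under all $\gamma_i$, $i\in\Lambda$. It is finite by (T) and Lemma 5(b). Normalizing it proves (†).

**The finite and compact cases.** In both cases $P_\Lambda$ preserves the continuous functions on each fibre, and the fibres are compact. Any weak limit point of $N^{-1}\sum_{t<N}P_\Lambda^t(x,\cdot)$ is then invariant, which proves (T).

Suppose that $E$ is compact metric, that each $\gamma_i$ preserves $C(\Omega)$, and that $x^n\to x$. Every weak limit point of $\gamma_\Lambda(x^n,\cdot)$ is carried by the fibre of $x$ and is $P_\Lambda$-invariant. By Lemma 5(b) it equals $\gamma_\Lambda(x,\cdot)$. So $\gamma_\Lambda$ preserves $C(\Omega)$. ∎

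## 6. Proof of Theorem 3

We use the conventions $\rho_\emptyset=1$ and $\lambda_\emptyset f=f$.

### 6.1 Uniqueness, consistency and measurability

We use the familiar products of conditional densities along a path [1]. Let $\Lambda=\{1,\dots,n\}$ and let $F\cong E^\Lambda$ be a $\Lambda$-fibre. For $x,y,z\in F$ put $x^{(k)}=(z_1,\dots,z_k,x_{k+1},\dots,x_n)$ and
$$A(x,z)=\prod_{k=1}^n\rho_k(x^{(k)}),\qquad B(x,z)=\prod_{k=1}^n\rho_k(x^{(k-1)}),\qquad c_z(x,y)=A(x,z)B(y,z).$$
A balanced $w$ satisfies $w(x)A(x,z)=w(z)B(x,z)$. Therefore
$$w(x)c_z(x,y)=w(y)c_z(y,x).\tag{10}$$

Choose $z_1,\dots,z_n$ successively. By (D1), $A(x,z)A(y,z)>0$ on a set of $z$ of $\bigotimes_j\nu_{F,j}$-measure at least $3^{-n}$. If $w(y)>0$, then $B(y,z)>0$ on this set, and so $c_z(x,y)>0$ there.

By (10), every balanced function is therefore a multiple of any nonzero one. So a fibre carries at most one density. Moreover, if $\Delta\subset\Lambda$ and both densities exist, then
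$$\rho_\Lambda=\rho_\Delta\cdot\lambda_\Delta\rho_\Lambda,\qquad \lambda_\Delta\rho_\Lambda<\infty.\tag{11}$$
Identity (11) and Fubini's theorem give $\gamma_\Lambda\gamma_\Delta=\gamma_\Lambda$.

Suppose every $\Lambda$-fibre carries a density. We check that $\rho_\Lambda$ is measurable on $\Omega$. Below, $x$ ranges over the fibre $F$ of $y$.

Under the second alternative in (M), define the jointly measurable function
$$c(x,y)=\int\frac{c_z(x,y)}{1+c_z(x,y)+c_z(y,x)}\ \bigotimes_j\kappa_{F,j}(dz_j).$$
It satisfies (10) in place of $c_z$, and it is positive when $\rho_\Lambda(y)>0$. With the conventions $t/0=\infty$ for all $t\ge0$ and $1/\infty=0$, we have
$$\rho_\Lambda(y)=\Big(\int\frac{c(y,x)}{c(x,y)}\,\lambda^\Lambda(dx_\Lambda)\Big)^{-1}.$$
Indeed, if $\rho_\Lambda(y)>0$, the integrand is $\rho_\Lambda(x)/\rho_\Lambda(y)$. Otherwise it is infinite wherever $\rho_\Lambda(x)>0$. This proves measurability.

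Suppose instead that $E$ is standard Borel, and put $S=\{\rho_\Lambda>0\}$. Then $y\in S$ if and only if, for $\lambda^\Lambda$-almost every $x$, some $z$ has $c_z(x,y)>0$. The set of points at which the section of an analytic set has measure greater than a given constant is analytic [12, 29.26]. Applying this to a probability equivalent to $\lambda^\Lambda$ shows that $S$ is analytic.

Also, $y\notin S$ if and only if $c_z(y,x)>0=c_z(x,y)$ for some $x,z$. So $S^c$ is analytic, and $S$ is Borel by Souslin's theorem. For $y\in S$, (10) shows that $(x,y)\mapsto\rho_\Lambda(x)/\rho_\Lambda(y)$ has an analytic graph, so it is Borel. Its integral in $x$ is $1/\rho_\Lambda(y)$, which proves measurability in this case too.

### 6.2 Existence

We use induction on $|\Lambda|$, starting from (D2). Fix a $\Lambda$-fibre $F$ with $|\Lambda|\ge3$. Name three sites $1,2,3$ so that (D3) holds with $j=2$ and $i=3$. Let $V_k=(E,\nu_{F,k})$. For $\{k,l,h\}=\{1,2,3\}$ and $x\in F$, put
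$$p(x_k,x_l)=\lambda_{\Lambda\setminus\{k,l\}}\rho_{\Lambda\setminus\{k\}}(x),\qquad r(x_k,x_l;x_h)=\lambda_{\Lambda\setminus\{1,2,3\}}\rho_{\Lambda\setminus\{k,l\}}(x).$$
By (11) these functions are finite, and
$$\rho_{\Lambda\setminus\{k\}}=p(x_k,x_l)\,\rho_{\Lambda\setminus\{k,l\}},\qquad \rho_{\Lambda\setminus\{k,l\}}=r(x_k,x_l;x_h)\,\rho_{\Lambda\setminus\{1,2,3\}}.\tag{12}$$

We check the hypotheses of Lemma 6.

- Both sides of (i) equal $\lambda_{\Lambda\setminus\{1,2,3\}}\rho_{\Lambda\setminus\{k\}}$.
- Hypothesis (ii) holds because $\int p(u,v)\lambda^l(dv)=1$.
- For (iii), pick $x\in F$ with $x_k=u$, $x_l=v$ and $\rho_{\Lambda\setminus\{k,l\}}(x)>0$. If $\rho_h(x^{h,z})>0$, balance gives $\rho_{\Lambda\setminus\{k,l\}}(x^{h,z})>0$, so $r(u,v;z)>0$ by (12). Now apply (D1).

Let $m$ be given by Lemma 6. By (2) and (12),
$$w:=m(x_1)\rho_{\Lambda\setminus\{1\}}=m(x_2)\rho_{\Lambda\setminus\{2\}}.$$
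So $w$ is balanced at every site of $\Lambda$. Its integral is $Z=\int_{V_1}m\,d\lambda^1$. For $v\in V_2$ with $m(v)>0$ we have $\int m(u)p(u,v)\lambda^1(du)=m(v)>0$. Hence $Z>0$.

It remains to show that $Z<\infty$. Fix $u\in V_1$. By (11) for $\{2,3\}\subset\Lambda\setminus\{1\}$, the function $p(u,\cdot)$ on $V_2$ is a mixture of the functions $v\mapsto(\lambda_3\rho_{23})(x^{2,v})$, $x\in F$. Jensen's inequality and (D3) give
$$\int\min\{1,p(u,v)\}\,\tau(dv)\ge\delta.$$
Choose $K<\infty$ such that $D=\{v\in V_2:m(v)\le K\}$ has $\tau(D)\ge1-\delta/2$. Then $\int_Dp(u,v)\tau(dv)\ge\delta/2$. Integrating (2) over $D$ gives
$$m(u)\le\frac{2K}{\delta}\int p(v,u)\,\tau(dv).\tag{13}$$
Integrating in $u$ gives $Z\le2K/\delta$. Thus $w/Z$ is a density on $F$.

### 6.3 Continuity

We use induction again, so let $|\Lambda|\ge3$. Let $\omega^n\to\omega$, and let $F_n$ and $F$ be the corresponding $\Lambda$-fibres. Choose $y\in F$ with $\rho_\Lambda(y)>0$. Let $y^n\in F_n$ agree with $y$ on $\Lambda$, and put $t_n=\rho_\Lambda(y^n)/\rho_\Lambda(y)$.

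Suppose $x^n\in F_n$ converges to $x\in F$. Choose $z$ with $c_z(x,y)>0$. By (10) and the sequential continuity of $c_z$,
$$\rho_\Lambda(x^n)=t_n\big(\rho_\Lambda(x)+o(1)\big).$$
So it suffices to prove that $t_n\to1$. Pass to a subsequence with $t_n\to t\in[0,\infty]$. Fatou's lemma gives $t\le1$.

Let $m_n,m$ be the one-site marginal densities of $\rho_\Lambda$ on $F_n,F$, and let $p_n,p$ be as in §6.2. These satisfy (2). Evaluate (11) and (12) at points where the density of the smaller volume is positive. The induction hypothesis then gives $m_n\to tm$ and $p_n\to p$ pointwise.

In particular $\sup_nm_n(v)<\infty$ for each $v\in V_2$. So (13) holds for all $n$ with a single $K$:
$$m_n(u)\le\frac{2K}{\delta}\int p_n(v,u)\,\tau(dv).$$
By Scheffé's lemma for $\tau\otimes\lambda^1$, the right side converges in $L^1(\lambda^1)$. The generalized dominated convergence theorem gives $1=\int m_n\,d\lambda^1\to t$. This completes the proof of Theorem 3. ∎

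### 6.4 The hypotheses of Fernández and Maillard are a special case

Assume (H1) and (H2). Then (D1) holds with $\nu_{F,j}$ the point mass at a good value. Under (G) one may instead take $\nu_{F,j}\ll\lambda^j$, and then (M) holds with $\kappa_{F,j}$ a fixed probability equivalent to $\lambda^j$.

The function $w_{ij}$ has integral 1, and it is $\rho_i$ times a function that does not depend on $x_i$. By (H2) the same holds with $j$ in place of $i$. So it is a density $\rho_{ij}$, which gives (D2).

From $\rho_{ij}=w_{ji}$ we get
$$(\lambda_i\rho_{ij})(x^{j,a_j})=\frac1{\lambda_i(\rho_i/\rho_j)(x^{j,a_j})}.$$
So the upper bound in (H1) gives (D3), with $\tau$ the point mass at $a_j$.

Under the continuity hypotheses of [10], the value $a_j$ and this bound do not depend on the fibre. In particular (M) holds. Finally, $\rho_{ij}$ is sequentially continuous by dominated convergence.

## 7. Proof of Theorem 4

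In each example, the sites not mentioned are resampled independently from a fixed law.

**(a)** Let $E=\mathbb Z/3\mathbb Z$, and let $\Lambda_0=\{1,\dots,n\}$ be any $n$ sites. For nonempty $T\subset E$ define
$$\overline{\{a\}}=\overline{\{a,a+1\}}=\{a,a+1\},\qquad\overline E=E.$$
For $\Lambda\subsetneq\Lambda_0$, let $\gamma_\Lambda$ resample the spins in $\Lambda$ independently and uniformly from $\overline T$, where $T=\{x_k:k\in\Lambda_0\setminus\Lambda\}$.

If $T\subset T'\subset\overline T$, then $\overline{T'}=\overline T$. Hence these kernels are consistent. Together with the independent sites, they give consistent kernels for all $\Lambda\not\supset\Lambda_0$. Each singleton forbids at most one letter, so (N$_\theta$) holds for every $\theta>1/3$ with the uniform measure.

Suppose a probability on $E^{\Lambda_0}$ were invariant under all these singletons. For $x$ in its support, $x^{i,b}$ is in the support if and only if $b\in\overline{\{x_k:k\ne i\}}$. Start from any $x$ in the support and put $a=x_1$. We may change $x_2,\dots,x_n$ successively to $a$, and then successively to $a+1$, without leaving the support. So $(a,a+1,\dots,a+1)$ is in the support. This is impossible, since $a\notin\overline{\{a+1\}}$.

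**(b)** Let $E=\{-1,0,1\}$, and let every $\lambda^i$ be uniform on $\{-1,1\}$. For two sites $1,2$ put $\rho_1=\rho_2=1+x_1x_2$, and put $\rho_i=1$ elsewhere. Then (N$_\theta$) holds for every $\theta>1/2$, with $\nu_{F,j}=\lambda^j$.

The value $0$ is always good, because $\rho_j(x^{j,0})=1$ and $\lambda_i(\rho_i/\rho_j)(x^{j,0})=1$. Substitution shows that both sides of (H2) equal $1+x_1x_2$ if $\{i,j\}$ meets $\{1,2\}$, and $1$ otherwise. So (H1) and (H2) hold.

Any fixed law on $\{(1,1),(-1,-1)\}$ can serve as the law of $(x_1,x_2)$ in all volumes containing both sites. So the extension is not unique.

Let $\mu_\pm$ set $x_1=x_2=\pm1$ and give the other spins the product law. Both measures are invariant under all singletons. They agree outside $\{1,2\}$, so $\mu_+\gamma_{\{1,2\}}=\mu_-\gamma_{\{1,2\}}$ for every extension. Hence no extension is consistent with both.

**(c)** Let $E=\mathbb R$. On three sites, let each spin be resampled from the normal law with variance 1 and mean equal to the average of the other two spins. Then (N$_\theta$) holds for all $\theta>0$. The function
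$$w(x)=\exp\Big(-\tfrac14\sum_{i<j}(x_i-x_j)^2\Big)$$
is balanced and is integrable in any two of its variables, so (C) holds. The measure $w(x)\,dx$ on $\mathbb R^3$ is invariant, $\sigma$-finite and infinite. By Lemma 5(b), (T) fails, so there is no extension. ∎
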